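\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ve}{\varepsilon}

\begin{document}

\centerline{\huge\bf Infinite sequences of least complexity}
\medskip
\centerline{\huge\bf for a given entropy}

\vskip .3in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract:}
Sturmian words have the least complexity among aperiodic words. We study the corresponding extremal problem when the entropy is positive and prescribed. We show that any infinite word can be replaced, with the same entropy and no larger complexity, by a word whose language is closed under lowering letters. We deduce a sharp analogue of the Morse--Hedlund theorem in positive entropy, and a formula for the word entropy $E_W(f)$ of an arbitrary function $f$ which is asymptotically exact for small entropy. We then answer two problems of Mauduit and Moreira. The word entropy does not commute with minima, and no necessary conditions on complexity functions, each involving a bounded number of values, can force $f$ to have entropy ratio $1$ or to have the order of magnitude of a complexity function.

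\vskip .3in

\section{Notations}

Let $q\ge2$ and $A=\{0,\dots,q-1\}$. By a {\it language} we always mean an infinite set $L\subset A^*$ that contains all factors of its elements. The main example is the set $L(w)$ of factors of a word $w\in A^\N$. We put
$$L_n=L\cap A^n,\qquad p_L(n)=|L_n|,\qquad s_L(n)=p_L(n+1)-p_L(n).$$
The {\it complexity function} $p_L$ is submultiplicative, so the {\it entropy} $E(L)=\lim\frac1n\log p_L(n)$ exists and equals $\inf\frac1n\log p_L(n)$. When $L=L(w)$ we write $p_w$, $s_w$ and $E(w)$.

All the functions $f:\N\to\R^+$ in this paper satisfy $f(n)\ge n+1$. Following [MM17], we put
$$W(f)=\{w\in A^\N,\ p_w\le f\},\qquad \sL_n(f)=\bigcup_{w\in W(f)}L_n(w),$$
$$E_0(f)=\liminf_{n\to\infty}\frac{\log f(n)}n,\qquad E_W(f)=\sup_{w\in W(f)}E(w).$$
The number $E_W(f)$ is the {\it word entropy} of $f$, and $\rho(f)=E_W(f)/E_0(f)$ is its {\it entropy ratio}. By Theorem 2.3 of [MM17],
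\begin{equation}\label{MM}
E_W(f)=\lim_{n\to\infty}\frac1n\log|\sL_n(f)|.
\end{equation}
The function $f$ satisfies the conditions $(\mathcal C^*)$ if it is moreover strictly increasing and submultiplicative.

\begin{definition}
A language $L$ is {\it hereditary} if it is closed under replacing an occurrence of a letter by a smaller letter. It is {\it padded} if $0L0\subset L$. An infinite word is {\it hereditary} if it is recurrent and its language is hereditary.
\end{definition}

This is the meaning of ``hereditary'' in [KL07], which differs from that in [GMZ24]. Factors of a recurrent word extend on both sides, so the language of a hereditary word is padded.

A {\it core} is a word
$$c=a_0\,0^{g_1-1}a_1\cdots0^{g_J-1}a_J,\qquad J\ge0,$$
where the $a_i$ are non-zero letters. The positive integers $g_i$ are its {\it gaps}, and $\|c\|=g_1+\dots+g_J$ is its {\it span}. A padded language is determined by its set of cores, and this can be any set of cores closed under taking factors that are cores. If $b_L(m)$ is the number of cores of span $m$ in a padded language $L$, then
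\begin{equation}\label{cores}
p_L(n)=1+\sum_{m<n}(n-m)\,b_L(m),\qquad s_L(n)=\sum_{m\le n}b_L(m).
\end{equation}
In particular $p_L$ is convex, and $\limsup\frac1m\log b_L(m)=E(L)$ if $E(L)>0$.

\section{Presentation of the results}

A word $w$ of entropy $h>0$ obeys two classical bounds: $p_w(n)\ge n+1$, due to Morse and Hedlund [MH38], and $p_w(n)\ge e^{hn}$. Mauduit and Moreira found that these are far from being the only constraints. They proved in [MM18] that the infimum of $\rho(f)$ under the conditions $(\mathcal C^*)$ is $\frac12$. With Ferenczi they gave an algorithm approximating $E_W(f)$ by an exhaustive search among sets of words [FMM18]. More recently, complexity functions were characterized up to linear changes of the variable by Greenfeld, Moreira and Zelmanov ([GMZ24], see also [GLMZ26]). That equivalence identifies all functions of exponential growth, so it leaves open which complexities are compatible with a given entropy.

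Our results on this question rest on the following reduction.

\begin{theorem}\label{her}
Let $L$ be a language.

i) There is a hereditary language $L^*\subset A^*$ with $p_{L^*}=p_L$.

ii) There is a hereditary word $y\in A^\N$ with $E(y)=E(L)$ and $p_y\le p_L$. If $L=L(w)$, we can also require $s_y\le s_w$.
\end{theorem}

Thus $E_W(f)$ can be computed on hereditary words alone, and it depends only on the largest convex minorant of $f$. Moreover $E_W(f)\ge E(L)$ for every language $L$ with $p_L\le f$.

For $k\ge1$, consider as in [MM18] the set $\Sigma_k=\{0,10^k\}^\N$. Let $q_k(n)$ be its number of factors of length $n$. Its entropy is $\log\be_k$, where $\be_k>1$ and $\be_k^k(\be_k-1)=1$. The words having all these factors play, at this entropy, the role of Sturmian words.

\begin{theorem}\label{MH}
Let $w$ be an infinite word on any finite alphabet.

i) If $\la=e^{E(w)}$, then $p_w(n+1)-p_w(n)\ge\la^{n+1}-\la^n$ for all $n\in\N$.

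ii) If $E(w)\ge\log\be_k$, then for all $N\in\N$
$$\sum_{n=0}^N p_w(n)\,\be_k^{-n}\ \ge\ \sum_{n=0}^N q_k(n)\,\be_k^{-n}.$$
If equality holds for all $N\le k+1$, then some shift of $w$ belongs to $\Sigma_k$, up to renaming the letters.
\end{theorem}

The words whose language is that of $\Sigma_k$ give equality in ii) for all $N$, and in i) for $n=k$. The inequality ii) is false term by term (Remark \ref{pointwise}). Proposition \ref{general} extends it to all entropies in $(0,\log2]$, and gives the sharp average gain over the bound $e^{hn}$:

\begin{corollary}\label{constant}
As $h\to0$, we have
$$\inf_{E(w)=h}\ \liminf_{N\to\infty}\frac1N\sum_{n=0}^Np_w(n)e^{-hn}\ \sim\ \frac1{h\log(1/h)}.$$
\end{corollary}

We next compute the word entropy of an arbitrary function. For a finite sequence $(g_i,z_i)$ and a non-empty interval of indices $I$, write $g(I)=\sum_{i\in I}g_i$ and $z(I)=\sum_{i\in I}z_i$. We call $\sum_ig_i$ the {\it length} of the sequence and $\sum_iz_i$ its {\it weight}.

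\begin{definition}
For real $x\ge1$, let $F(x)=\inf_{n\ge x}f(n)/n$. An {\it $f$-chain} is a finite sequence of pairs of real numbers $(g_i,z_i)$ such that
$$0\le z_i\le\log g_i\ \text{ for all }i,\qquad z(I)\le\log F(g(I))\ \text{ for all intervals }I.$$
We put
$$\Lambda(f)=\limsup_{N\to\infty}\frac1N\sup\{\text{weights of $f$-chains of length at most }N\}.$$
\end{definition}

One should think of a gap of size about $g_i$ that can be chosen in $e^{z_i}$ ways. The division by $n$ accounts for the position of a core inside a factor of length $n$. This definition is suggested by the count of gaps made for one particular function in Section 5 of [MM18].

\begin{theorem}\label{formula}
For any $\ve>0$ there is $\eta=\eta(\ve,q)>0$ such that, for every $f$ with $\min\{E_W(f),\Lambda(f)\}<\eta$,
$$(1-\ve)\Lambda(f)\le E_W(f)\le(1+\ve)\Lambda(f).$$
\end{theorem}

No regularity of $f$ is assumed. By Theorem 5.1 of [MM17], $E_W(f)/\log q$ is the Hausdorff dimension of the set of reals whose base $q$ expansion lies in $W(f)$, so we also obtain this dimension asymptotically. The optimality of the constant $\frac12$ in [MM18] becomes a short computation (Remark \ref{half}).

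Problem 9.1 of [MM17] asks whether $E_W(\min\{f_1,f_2\})=\min\{E_W(f_1),E_W(f_2)\}$ under the conditions $(\mathcal C^*)$. The answer is negative.

\begin{theorem}\label{min}
For any $c>1/\sqrt2$ there are $f_1$ and $f_2$ satisfying $(\mathcal C^*)$ such that
$$E_W(\min\{f_1,f_2\})<c\,\min\{E_W(f_1),E_W(f_2)\}.$$
\end{theorem}

Problem 2.5 of [MM17], recalled in [MM18], asks for simple conditions that are satisfied by complexity functions and imply $\rho(f)=1$. Two candidates are refuted in [MM17]: the conditions $(\mathcal C^*)$, which relate three values of $f$ at a time, and these together with Cassaigne's inequality, which relates five. We rule out every system of conditions of this kind, whatever their form, even if they also involve $E_0(f)$.

\begin{definition}
A function $f$ is {\it $r$-locally a complexity function} if, for any set $X\subset\N$ with $|X|\le r$, there is $w\in\{0,1\}^\N$ such that $p_w=f$ on $X$ and $E(w)=E_0(f)$.
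\end{definition}

\begin{theorem}\label{local}
For any $r\ge1$ there are two functions $f$ and $\tilde f$, each $r$-locally a complexity function, such that

i) $E_0(f)>0$ and $\rho(f)\le1-\frac1{400r}$;

ii) there is no word $w$ on a finite alphabet and no constant $C$ with $C^{-1}\tilde f\le p_w\le C\tilde f$.
\end{theorem}

The word ``simple'' is not defined in [MM17]. Theorem \ref{local} says nothing about conditions involving unboundedly many values, such as those of Theorem \ref{MH} ii).

Theorem \ref{her} is proved in Section \ref{Sher}, Theorem \ref{MH} and Corollary \ref{constant} in Section \ref{SMH}, and Theorem \ref{formula} in Section \ref{Sformula}. Sections \ref{Smin} and \ref{Slocal} apply Theorem \ref{formula} to prove Theorems \ref{min} and \ref{local}.

\section{Hereditary models of a language}\label{Sher}

We begin with a standard fact (compare Section 4 of [MM17]).

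\begin{lemma}\label{generic}
For any language $L$ there is a recurrent word $w$ with $L(w)\subset L$ and $E(w)=E(L)$.
\end{lemma}

\begin{proof}
Consider the subshift $Y=\{w\in A^\N,\ L(w)\subset L\}$ and fix $n$. By compactness there is $j$ such that the prefix of length $n$ of any word of $L_{n+j}$ belongs to the set $L_n(Y)$ of factors of length $n$ of $Y$. Hence $p_L(tn+j)\le|L_n(Y)|^tq^j$ for all $t$. So $|L_n(Y)|\ge e^{nE(L)}$, and $Y$ has topological entropy $E(L)$.

Every subshift has an ergodic measure of maximal entropy [Wal82, Chapter 8]. For such a measure on $Y$, almost every word is recurrent and contains all finite words of positive measure. Its entropy is therefore $E(L)$.
\end{proof}

We obtain $L^*$ from the lexicographic standard monomials of the sets $L_n$. For a single finite set this construction is classical [CM95], and it underlies the ``order shattering'' form of the Sauer--Shelah lemma [ARS02]. What matters here is that it is compatible with taking factors.

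\begin{proof}[Proof of Theorem \ref{her}]
View $L_n$ as a finite subset of $\R^n$. For $v\in\N^n$, view $x^v=x_1^{v_1}\cdots x_n^{v_n}$ as a function on $L_n$. Write $v'\prec v$ if $v'_i<v_i$ at the last index $i$ where they differ. This is a well-ordering of $\N^n$ which is invariant under translations.

Let $L^*_n$ be the set of those $v$ for which $x^v$ is not, on $L_n$, a linear combination of the $x^{v'}$ with $v'\prec v$. The corresponding monomials form a basis of the space of polynomial functions on $L_n$, which is the space of all functions on $L_n$. Thus $|L_n^*|=p_L(n)$.

Suppose that $v\notin L^*_n$, so that
\begin{equation}\label{relation}
x^v=\sum_{v'\prec v}c_{v'}x^{v'}\quad\text{on }L_n.
\end{equation}
Multiplying by $x_i$ shows that the complement of $L_n^*$ is closed under increasing a coordinate. The relations $\prod_{a\in A}(x_i-a)=0$ then give $L_n^*\subset A^n$.

Now let $u\in A^i$ and $u'\in A^j$. The letters in positions $i+1,\dots,i+n$ of a word of $L_{i+n+j}$ form a word of $L_n$. So (\ref{relation}), written in the variables $x_{i+1},\dots,x_{i+n}$, holds on $L_{i+n+j}$. Multiplying it by a monomial in the other variables gives
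$$x^{uvu'}=\sum_{v'\prec v}c_{v'}x^{uv'u'}\quad\text{on }L_{i+n+j}.$$
As $uv'u'\prec uvu'$, we get $uvu'\notin L^*_{i+n+j}$. Therefore $L^*=\bigcup_nL_n^*$ is a hereditary language, which proves i).

Apply Lemma \ref{generic} to $L^*$, and let $L'\subset L^*$ be the set of words obtained by lowering letters in factors of the resulting recurrent word. It is a hereditary language of entropy $E(L)$, and for any $u,v\in L'$ there is a word $t$ with $utv\in L'$. List the words of $L'$ as $v_1,v_2,\dots$, each infinitely often, and choose $y=v_1t_1v_2t_2\cdots$ with all its prefixes in $L'$. Then $y$ is hereditary, $E(y)=E(L)$ and $p_y\le p_L$.

Finally let $L=L(w)$. Deleting the last letter maps $L_{n+1}$ onto $L_n$, and the vectors preceding $v0$ are the $v'0$ with $v'\prec v$. Hence $v0\in L^*_{n+1}$ if and only if $v\in L_n^*$. So $s_w(n)$ counts the words of $L^*_{n+1}$ with a non-zero last letter. Since $L(y)$ is padded, $s_y(n)$ counts such words in $L_{n+1}(y)\subset L^*_{n+1}$. Thus $s_y\le s_w$.
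\end{proof}

\section{A Morse--Hedlund theorem in positive entropy}\label{SMH}

The next lemma provides a mass distribution of Frostman type on the tree of cores.

\begin{lemma}\label{mass}
Let $L$ be a padded language with $E(L)\ge\log\la>0$. There is a non-negative function $\nu$ on cores, vanishing outside $L$, such that the numbers $\nu(c,g)=\sum_{a\ne0}\nu(c\,0^{g-1}a)$ satisfy
$$\sum_{\|c\|=0}\nu(c)=1,\qquad\nu(c)=\sum_{g\ge1}\nu(c,g),\qquad\nu(c,g)\le\la^{-\|c\|-g}.$$
In particular $\nu(c)\le\la^{-\|c\|}$.
\end{lemma}

\begin{proof}
If $1<\mu<\la$, the sequence $b_L(m)\mu^{-m}$ is unbounded. So there are arbitrarily large $M$ with $b_L(m)\le b_L(M)\mu^{m-M}$ for all $m\le M$. Let $\nu'(c)$ be the proportion of the cores of span $M$ in $L$ that begin with $c$.

For fixed $c$ and $g$, such a core beginning with $c\,0^{g-1}a$, $a\neq0$, is determined by its suffix starting at $a$. This suffix is a core of span $M-\|c\|-g$, so $\nu'(c,g)\le\mu^{-\|c\|-g}$. The two equalities hold for $\nu'$, the second one when $\|c\|<M$. Let $\mu\to\la$ and $M\to\infty$, and take a pointwise limit along a subsequence. The second equality is preserved by dominated convergence.
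\end{proof}

For any function $U$ on $\Z$ vanishing on the negative integers, we have
\begin{equation}\label{telescope}
U(n)=\sum_{c\in L,\ \|c\|\le n}\ \sum_{g\ge1}\nu(c,g)\,\big(U(n-\|c\|)-U(n-\|c\|-g)\big),
\end{equation}
where $c$ runs over cores. Indeed, the first terms add up to $\sum_c\nu(c)U(n-\|c\|)$, and the subtracted terms add up to the same sum over cores of positive span.

For $\la\in(1,2]$ there are a unique integer $k\ge0$ and a unique $\theta\in[0,1)$ such that
$$G(x)=\theta x^k+\sum_{g>k}x^g$$
satisfies $G(1/\la)=1$. If $k=0$ then $\theta=0$. Define $b_\la$ and $p_\la$ by
$$\sum_{m\ge0}b_\la(m)x^m=\frac1{1-G(x)},\qquad p_\la(n)=1+\sum_{m<n}(n-m)\,b_\la(m).$$
When $\la=\be_k$ we have $\theta=0$, and $p_\la=q_k$ by (\ref{cores}).

\begin{proposition}\label{general}
If $\la\in(1,2]$ and $L$ is a language with $E(L)\ge\log\la$, then for all $N$
$$\sum_{n=0}^Np_L(n)\la^{-n}\ge\sum_{n=0}^Np_\la(n)\la^{-n}.$$
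\end{proposition}

\begin{proof}
By Theorem \ref{her} we may assume that $L$ is padded. Write $G(x/\la)=\sum_g\pi_gx^g$. Then $(\pi_g)_{g\ge1}$ is a probability distribution, and
$$\sum_{g>j}\pi_g=\min\Big\{1,\sum_{g>j}\la^{-g}\Big\}\qquad(j\ge0).$$
Lemma \ref{mass} therefore gives, for every core $c$ and every $j\ge0$,
\begin{equation}\label{tails}
\sum_{g>j}\nu(c,g)\le\la^{-\|c\|}\sum_{g>j}\pi_g.
\end{equation}

Take $U(n)=\sum_{0\le m\le n}b_\la(m)\la^{-m}$. For $t\ge0$ we have $U(t)=1+\sum_g\pi_gU(t-g)$. So the numbers $\Delta_g=U(t)-U(t-g)$ satisfy $\sum_g\pi_g\Delta_g=1$. They are non-negative and non-decreasing in $g$. Summation by parts and (\ref{tails}) give $\sum_g\nu(c,g)\Delta_g\le\la^{-\|c\|}$. Using this with $t=n-\|c\|$ in (\ref{telescope}), we obtain
$$\sum_{m\le n}b_\la(m)\la^{-m}\le\sum_{m\le n}b_L(m)\la^{-m}\qquad\text{for all }n.$$
The proposition follows, because (\ref{cores}) gives
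\begin{equation}\label{conv}
\sum_{n=0}^N(p_L(n)-1)\la^{-n}=\sum_{j=1}^Nj\la^{-j}\sum_{m\le N-j}b_L(m)\la^{-m},
\end{equation}
and the same identity relates $p_\la$ to $b_\la$.
\end{proof}

\begin{remark}
The normal words of an infinite-dimensional graded algebra, finitely generated in degree one, form a language. So Proposition \ref{general} also bounds the Hilbert function of such an algebra in terms of its exponential growth rate.
\end{remark}

\begin{proof}[Proof of Theorem \ref{MH}]
In i) we may assume $\la>1$ and, by Theorem \ref{her}, that $w$ is hereditary. Taking for $U$ the indicator function of $\N$ in (\ref{telescope}), we get
$$1=\sum_{\|c\|\le n}\ \sum_{g>n-\|c\|}\nu(c,g)\le s_w(n)\,\frac{\la^{-n}}{\la-1}.$$

The inequality in ii) is Proposition \ref{general}. Suppose that equality holds for $N\le k+1$. Then $p_w(n)=n+1$ for $n\le k+1$, and $w$ is not ultimately periodic. For such a word, Theorem 3.2 of [MM18] provides words $a$, $b$ with distinct first letters and an integer $s\ge1$ such that $|b|\le|a|$, $|a|+|ba^s|\ge k+2$, and some shift of $w$ lies in $\{a,ba^s\}^\N$. As $E(w)\ge\log\be_k$, we must have
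$$\be_k^{-|a|}+\be_k^{-|ba^s|}\ge1.$$
The function $x\mapsto\be_k^{-x}+\be_k^{-(k+2-x)}$ is strictly convex and equals $1$ at $x=1$ and at $x=k+1$. This excludes $2\le|a|\le k$. The case $|a|\ge k+1$ is excluded because $|ba^s|\ge2$. Hence $|a|=|b|=1$, and then $s=k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{constant}]
Let $\la=e^h<2$ and $\tau=\sum_gg\pi_g$. By the elementary renewal theorem, $\sum_{m\le n}b_\la(m)\la^{-m}\sim n/\tau$. By Proposition \ref{general} and (\ref{conv}), the infimum is at least $\la/((\la-1)^2\tau)$. We have $k\le\tau\le k+\la/(\la-1)$ and $\la^{-k}\le\la-1<\la^{1-k}$. Hence $\tau\sim k\sim h^{-1}\log(1/h)$, which gives the lower bound.

Conversely, $\sum_{g\ge k}\la^{-g}>1$, and each term of this series is at most the sum of the following ones. The greedy algorithm thus gives a set $S$ of integers $g\ge k$ with $\sum_{g\in S}\la^{-g}=1$. The padded binary language whose cores are all those with gaps in $S$ has entropy $h$. By the same computation, its averages converge to $\la/((\la-1)^2\tau')$, where $\tau'=\sum_{g\in S}g\la^{-g}\ge k$. Theorem \ref{her} gives a word of entropy $h$ and no larger complexity.
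\end{proof}

\section{A formula for the word entropy}\label{Sformula}

We first give a practical upper bound for $\Lambda$. Note that $F$ is non-decreasing and $F\ge1$.

\begin{lemma}\label{upper}
If $1\le x_0\le x_1$ and $x_1\ge3$, then
$$\Lambda(f)\le\max\Big\{\sup_{x_0\le x\le x_1}\frac{\log F(x)}x,\ \frac{\log(x_1F(x_0))}{x_1}\Big\}.$$
In particular $nF(n)\ge e^{n\Lambda(f)}$ for $n\ge3$.
\end{lemma}

\begin{proof}
Cut an $f$-chain from left to right into shortest intervals $I$ with $g(I)\ge x_0$. The remainder has weight at most $\log F(x_0)$. If $g(I)\le x_1$, then $z(I)/g(I)$ is at most the first term of the maximum. Otherwise, separating the last index of $I$ gives $z(I)\le\log F(x_0)+\log g(I)$. Then $z(I)/g(I)$ is at most the second term, since $\log(xF(x_0))/x$ decreases for $x\ge3$. The last assertion is the case $x_0=x_1=n$.
\end{proof}

In the next two propositions $\ve\in(0,\frac1{10})$ is fixed, $h>0$ is small enough in terms of $\ve$ and $q$ only, and $\ell=\log(1/h)$.

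To {\it merge} a sequence $(g_i,z_i)$ with $z_i\geq0$, we cut it from left to right into shortest intervals $I$ with $z(I)\ge\ve\ell$, replace each of them by the pair $(g(I),z(I))$, and discard the remainder. The total weight decreases by less than $\ve\ell$. Each $z(I)$ exceeds the weight of the last term of $I$ by less than $\ve\ell$.

\begin{proposition}\label{chaintoword}
If $\Lambda(f)>h$, then $E_W(f)\ge(1-8\ve)h$.
\end{proposition}

\begin{proof}
For infinitely many $N$ there is an $f$-chain of length at most $N$ and of weight exactly $hN$, since we may decrease the $z_i$. Merging it gives a sequence $(g_i,z_i)_{i\le J}$ of weight at least $hN-\ve\ell$, with
$$J\le\frac{hN}{\ve\ell},\qquad\ve\ell\le z_i\le\ve\ell+\log g_i,\qquad z(I)\le\log F(g(I))\ \text{ for all }I.$$
Put
$$d=\Big\lceil\frac{\ve^2\ell}h\Big\rceil,\qquad t_i=\Big\lceil\frac{g_i}d\Big\rceil,\qquad e_i=\Big\lfloor\frac{(1-\ve)\min\{z_i,\ell\}}{\log2}\Big\rfloor,$$
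and let $\Gamma_i$ be the set of integers in $[t_id,\ t_id+2^{e_i})$. Note that $2^{e_i}\le1/h\le d$. Let $L$ be the padded binary language whose cores are $1$ and all those whose sequence of gaps lies in $\prod_{i\in I}\Gamma_i$, for one of our values of $N$ and some interval $I$.

Let us check that $p_L(n)\le f(n)$. If no core of $L$ has span in $[1,n]$, then $p_L(n)=n+1$. Otherwise each such core comes from an interval $I$ with $g(I)\le d\sum_{i\in I}t_i\le n$. Hence $n\ge d$ and
$$\ve\ell\le z(I)\le\log F(n).$$
Lemma \ref{upper} gives $hn\le\log n+\log F(n)\le\ell+hn/2+\log F(n)$. It follows that $hn\le4\ve^{-1}\log F(n)$, and
$$\frac nd\le\frac{4\log F(n)}{\ve^3\ell}.$$
There are at most $2^{n/d}$ sequences of positive integers with sum at most $n/d$, and each $e_i$ takes at most $2\ell$ values. So the number of possible sequences $(t_i,e_i)_{i\in I}$ is at most $(4\ell)^{n/d}\le F(n)^{\ve/2}$. Each of them produces $\prod_{i\in I}2^{e_i}\le F(n)^{1-\ve}$ cores. Since $F(n)\ge h^{-\ve}$ is large, we get
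$$s_L(n)\le1+F(n)^{1-\ve/2}\le F(n)-1,$$
and so $p_L(n)\le1+ns_L(n)\le nF(n)\le f(n)$.

We now bound $E(L)$ from below. If $z_i>\ell$, then
$$z_i-\ell\le\ve\ell+\log(hg_i)\le\ve\ell+\log(1/\ve)+\ve hg_i\le2\ve z_i+\ve hg_i.$$
Thus $\sum_i\min\{z_i,\ell\}\ge(1-3\ve)hN-\ve\ell$. As $J\le\ve hN$, this gives
$$\sum_ie_i\log2\ge(1-5\ve)hN-\ve\ell.$$
The whole sequence produces $\prod_i2^{e_i}$ cores, all of span at most $N+2dJ\le(1+3\ve)N$. Hence $E(L)\ge\frac{1-5\ve}{1+3\ve}h\ge(1-8\ve)h$, and Theorem \ref{her} concludes the proof.
\end{proof}

For the converse, the weight of a gap will be the information it reveals about a random core.

\begin{proposition}\label{wordtochain}
If $E_W(f)>h$, then $\Lambda(f)\ge(1-6\ve)h$.
\end{proposition}

\begin{proof}
By Theorem \ref{her} there is a hereditary $y\in W(f)$ with $H=E(y)>h$. Write $s=s_y$. For infinitely many $N$ we have $p_y(N+1)\le4^{HN}$, and $L(y)$ contains a set of at least $e^{(1-\ve)HN}$ cores of span $N$ with the same first letter. Choose
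$$c=a_0\,0^{g_1-1}a_1\cdots0^{g_J-1}a_J$$
uniformly at random in this set. Heredity gives $2^J\le p_y(N+1)$, so $J\le2HN$.

Let $c_i$ be the prefix of $c$ ending with $a_i$. Let $z_i\ge0$ be such that $e^{-z_i}$ is the conditional probability of the observed value of $c_i$, given $c_{i-1}$. Then $\sum_iz_i\ge(1-\ve)HN$. For $1\le i\le J$, let $\delta_i$ be the least non-negative number such that
\begin{equation}\label{excess}
\begin{aligned}
z_i&\le(1+\ve)\log g_i+\ve^2\ell+\delta_i,\\
z([i,j])&\le(1+\ve)\log s(g([i,j]))+\ve^2\ell+\delta_i\qquad(i\le j\le J).
\end{aligned}
\end{equation}
Since $\log x\le x$, we have
$$\delta_i\le h^{\ve^2}\Big(\frac{e^{z_i}}{g_i^{1+\ve}}+\sum_{j=i}^J\frac{e^{z([i,j])}}{s(g([i,j]))^{1+\ve}}\Big).$$

Condition on $c_{i-1}$, which determines whether $i\le J$. Each possible value $v$ of the factor running from $a_{i-1}$ to $a_j$ is a core of $L(y)$, and it has conditional probability $e^{-z([i,j])}$. The conditional expectation of $\delta_i$ is therefore at most
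$$h^{\ve^2}\Big(q\sum_{g\ge1}g^{-1-\ve}+\sum_vs(\|v\|)^{-1-\ve}\Big)\le(q+1)\,\zeta(1+\ve)\,h^{\ve^2}\le\frac\ve2.$$
Here we used that, by (\ref{cores}), the $m$-th core $v$ of $L(y)$ in order of non-decreasing span satisfies $s(\|v\|)\ge m$. We can thus fix $c$ with $\sum_i\delta_i\le\ve HN$.

For $i=1,\dots,J$ in turn, remove a total amount $\delta_i$ from $z_i,z_{i+1},\dots$, bringing each term to zero before touching the next one, and stopping if nothing is left. After step $i$, each sum $z([i,j])$ either vanishes or has decreased by $\delta_i$. At the end, (\ref{excess}) holds with all $\delta_i$ replaced by $0$, and the weight is at least $(1-2\ve)HN$.

Decrease the weight to exactly $(1-2\ve)hN$ and merge. The new sequence, still denoted by $(g_i,z_i)$, has at most $hN/(\ve\ell)$ terms. Since $\ve^2\ell\le\ve z(I)$, it satisfies
\begin{equation}\label{merged}
\ve\ell\le z_i\le(1+\ve)\log g_i+2\ve\ell,\qquad(1-\ve)z(I)\le(1+\ve)\log s(g(I)).
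\end{equation}

We claim that $g_i'=g_i+1/h$, $z_i'=(1-3\ve)z_i$ is an $f$-chain. As $\log g_i'\ge\ell$, we have $z_i\le(1+3\ve)\log g'_i$, so $z_i'\le\log g_i'$. Now fix $I$, and put $g=g(I)$ and $\xi=\log s(g)$. By (\ref{merged}), $\xi\ge\ve\ell/2$. For $n>g$, convexity gives $f(n)\ge p_y(n)\ge(n-g)s(g)$, and therefore
$$F(g'(I))\ge F(g+1/h)\ge\frac{s(g)}{1+hg}.$$
Theorem \ref{MH} i) gives $s(g)\ge he^{hg}$, so $hg\le\xi+\ell\le(1+2/\ve)\xi$. Since $\xi$ is large, $\log(1+hg)\le\ve\xi$. Hence
$$\log F(g'(I))\ge(1-\ve)\xi\ge\frac{(1-\ve)^2}{1+\ve}\,z(I)\ge z'(I),$$
which proves the claim.

This chain has length at most $N+N/(\ve\ell)\le(1+\ve)N$ and weight at least $(1-5\ve)hN-\ve\ell$. Letting $N\to\infty$ gives $\Lambda(f)\ge(1-6\ve)h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Suppose that both propositions hold for $h\le h_0$. Let $m$ be the smaller and $M$ the larger of $E_W(f)$ and $\Lambda(f)$. Then $m\ge(1-8\ve)\min\{M,h_0\}$. If $m<(1-8\ve)h_0$, this forces $m\ge(1-8\ve)M$. As $\ve$ is arbitrary, the theorem follows.
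\end{proof}

\begin{remark}\label{half}
Let $f(n)=\max\{n+1,k^{n/k}\}$, the function of Section 5 of [MM18]. For $x\ge k$ we have $F(x)\le4k^{x/k-1}$. Lemma \ref{upper} with $x_0=k$ and $x_1=2k$ gives $\Lambda(f)\le(\frac12+o(1))\frac{\log k}k$ as $k\to\infty$. So $\rho(f)\le\frac12+o(1)$, which is the estimate proved there.
\end{remark}

\section{The word entropy does not commute with minima}\label{Smin}

\begin{proof}[Proof of Theorem \ref{min}]
For $k$ large, put $\gamma=\lceil k/\sqrt2\rceil$ and $m=\lceil k^{1/\sqrt2}\rceil$. Let $L$ be the padded binary language whose cores are all those with gaps in $[\gamma,\gamma+m)$. Take $f_1=q_k$ and $f_2=p_L$. Both satisfy $(\mathcal C^*)$, being complexity functions of padded languages containing the letter $1$. By Theorem \ref{her},
$$E_W(f_1)=\log\be_k\sim\frac{\log k}k,\qquad E_W(f_2)=E(L)\sim\frac{\log k}k,$$
where we used $\frac{\log m}{\gamma+m}\le E(L)\le\frac{\log m}\gamma$.

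Let $f=\min\{f_1,f_2\}$. As $f_1(k)=k+1$, we have $F(k)\le2$. As $L$ has only $m+1$ cores of span less than $2\gamma$, we have $F(2\gamma)\le m+2$. Lemma \ref{upper} with $x_0=k$ and $x_1=2\gamma$ gives
$$\Lambda(f)\le\max\Big\{\frac{\log(m+2)}k,\ \frac{\log(4\gamma)}{2\gamma}\Big\}\sim\frac1{\sqrt2}\,\frac{\log k}k.$$
We conclude by Theorem \ref{formula}.
\end{proof}

\begin{remark}\label{pointwise}
More precisely, $kE(L)=\log k+o(1)$ and $k\log\be_k=\log k-\log\log k+o(1)$. So $E(L)>\log\be_k$ for large $k$. However $p_L(2\gamma)=O(km)=o(k^2)$, while $q_k(2\gamma)$ is of order $k^2$. By Theorem \ref{her}, the hypothesis $E(w)\ge\log\be_k$ does not imply $p_w\ge q_k$.
\end{remark}

\section{Local conditions are never sufficient}\label{Slocal}

Fix $r\ge1$. Let $K$ be a large integer and put
$$R=7r,\qquad P=20R,\qquad D=4K^{P+1},\qquad\sigma=D+1.$$
The obstruction that we use is spread over a whole range of lengths.

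\begin{lemma}\label{obstruction}
If $K$ is large enough in terms of $r$ and $q$, and if $f(n)\le nK^{n/D-1/2}$ for $D\le n\le24RD$, then
$$E_W(f)\le\Big(1-\frac1{50R}\Big)\frac{\log K}D.$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{upper} with $x_0=D$ and $x_1=24RD$. On this range $F(x)\le K^{(x+1)/D-1/2}$. After division by $(\log K)/D$, the two terms of the maximum are at most $1-\frac1{48R}+o(1)$ and $\frac{20R+3/2}{24R}+o(1)<0.9$, as $K\to\infty$. Theorem \ref{formula} gives the result.
\end{proof}

We now build a function to which this lemma applies, and which becomes the complexity of a language once it is raised on a suitable set of lengths. This set can be chosen to avoid any $r$ given lengths.

For $\al\in\Z/P\Z$ and $n\ge1$, consider the polynomial
$$\Phi_{\al,n}(x)=\prod_{j=0}^{n-1}\Big(x^D\sum_{d=1}^{K-1}x^{4dK^{[\al+j]}}\Big),$$
where $[\al+j]\in\{0,\dots,P-1\}$ represents $\al+j$. We have
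\begin{equation}\label{cocycle}
\Phi_{\al,n}\,\Phi_{\al+n,n'}=\Phi_{\al,n+n'}.
\end{equation}
The coefficients of $\Phi_{\al,n}$ add up to $(K-1)^n$, and its exponents lie in $(nD,\,nD(1+1/K))$.

Let $\sT$ be the set of integers $t$ with $11R<t<20R$. For $t\in\sT$ we have $t<P$, so the coefficients of $\Phi_{\al,t}$ are $0$ or $1$. Its set of exponents $\Gamma_{\al,t}$ consists of multiples of $4$ in $(tD,\,tD+4K^P)$.

The sets $\Gamma_{\al,t}$ are pairwise disjoint. Indeed, an element $g$ determines $t=\lfloor g/D\rfloor$. It then determines $\al$, because the non-zero digits of $(g-tD)/4$ in base $K$ occupy the cyclic interval of $t<P$ positions starting at $\al$. As $\sigma\equiv1\pmod4$, all the sets $\Gamma_{\al,t}+j\sigma$ with $0\le j\le3$ are pairwise disjoint too.

Define
\begin{equation}\label{B}
B(x)=\sum_mb(m)x^m=1+(x^\sigma+x^{2\sigma})\sum_\al\sum_{t\in\sT}\Phi_{\al,t}+2\sum_\al\sum_{n>24R}\Phi_{\al,n}
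\end{equation}
and
\begin{equation}\label{f}
f(n)=1+\sum_{m<n}(n-m)\,b(m).
\end{equation}

\begin{lemma}\label{match}
For any $X\subset\N$ with $|X|\le r$, there is a padded binary language $L$ such that $p_L(n)=f(n)$ whenever $n\in X$ or $n\notin(11RD,24RD)$.
\end{lemma}

\begin{proof}
Let $T$ be the set of $t\in\sT$ such that $X\cap[tD,(t+4)D)=\emptyset$. Then $|\sT\setminus T|\le4r<R$, so we can fix $t_0\in T$ with $13R<t_0\le14R$.

We first construct a set $\sP$ of finite sequences of elements of $T$. Start with all the sequences $t\,t_0^i$ and $t_0^i\,t$, where $t\in T$, $i\ge0$, and $t_0^i$ stands for $i$ copies of $t_0$. Those with at least two terms have sum larger than $24R$. Since $\sT$ has diameter less than $t_0$, the sum $t+it_0$ determines $t$ and $i$. So at most two of these sequences have any given sum.

Any $n>24R$ can be written $n=n'+it_0$ with $i\ge0$ and $24R<n'\le38R$. There are at least $2R-1$ pairs $(t,t')\in\sT^2$ with $t+t'=n'$. At least $2R-1-2(4r+1)\ge2$ of them have $t,t'\in T\setminus\{t_0\}$. For each $n>24R$ we add enough of the corresponding sequences $t\,t_0^i\,t'$ for $\sP$ to contain exactly two sequences of sum $n$.

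The elements of $\sP$ of sum at most $24R$ are the single terms $t\in T$. Every proper non-empty block of consecutive terms of an element of $\sP$ is one of the starting sequences.

Let $L$ be the padded binary language with the following cores:
\begin{itemize}
\item[-] the core $1$;
\item[-] for each $\al$ and each $(t_1,\dots,t_j)\in\sP$, the cores whose sequence of gaps lies in
$\Gamma_{\al,t_1}\times\Gamma_{\al+t_1,t_2}\times\dots\times\Gamma_{\al+t_1+\dots+t_{j-1},t_j}$;
\item[-] for each $\al$ and each $t\in T$, the cores with a single gap, lying in $\Gamma_{\al,t}+3\sigma$;
\item[-] for each $\al$ and each $t\in\sT\setminus T$, the cores with a single gap, lying in $\Gamma_{\al,t}+\sigma$ or in $\Gamma_{\al,t}+2\sigma$.
\end{itemize}
This set is closed under taking factors that are cores, and by disjointness no core is listed twice. Put $\Psi=\sum_\al\sum_{t\in T}\Phi_{\al,t}$. By (\ref{cocycle}) and (\ref{B}),
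$$\sum_mb_L(m)x^m=B(x)+(1-x^\sigma-x^{2\sigma}+x^{3\sigma})\Psi(x).$$
It follows from (\ref{cores}) and (\ref{f}) that
$$\sum_n(p_L(n)-f(n))\,x^n=x\,\frac{1-x^\sigma}{1-x}\,\frac{1-x^{2\sigma}}{1-x}\,\Psi(x).$$
The right-hand side is a polynomial whose exponents lie in $\bigcup_{t\in T}[tD,(t+4)D)$. This set misses $X$ and is contained in $(11RD,24RD)$.
\end{proof}

\begin{lemma}\label{toword}
For any padded language $L$ and any $N\ge1$, there is a word $w$ with $E(w)=E(L)$ and $L_n(w)=L_n$ for all $n\le N$.
\end{lemma}

\begin{proof}
Let $L_N=\{v_1,\dots,v_j\}$, and let $w'$ be the word given by Lemma \ref{generic}. Take $w=v_10^Nv_20^N\cdots v_j0^Nw'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
i) The languages of Lemma \ref{match} have entropy $E_0(f)$. So by Lemma \ref{toword}, $f$ is $r$-locally a complexity function. The terms $\Phi_{0,n}$ in (\ref{B}) show that
\begin{equation}\label{rate}
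E_0(f)\ge\frac{\log(K-1)}{D(1+1/K)}.
\end{equation}
Let $D\le n\le24RD$. Apart from the constant term, the exponents of $B$ smaller than $n$ come from the terms $(x^\sigma+x^{2\sigma})\Phi_{\al,t}$ with $(t+1)D\le n$. Hence
\begin{equation}\label{small}
f(n)\le1+n\,(1+2P^2K^{n/D-1})\le4P^2nK^{n/D-1}.
\end{equation}
For large $K$, Lemma \ref{obstruction} applies. Together with (\ref{rate}) it gives $\rho(f)\le1-\frac1{350r}+o(1)$ as $K\to\infty$, which proves i).

ii) For $M>24R$, let $B_{K,M}$ be the polynomial obtained from $B-1$ by keeping only $n\le M$ in the last sum of (\ref{B}). We define $\tilde f$ by formula (\ref{f}) from the series
$$1+\sum_{i\ge1}B_{K_i,M_i},$$
where $K_1,M_1,K_2,M_2,\dots$ are chosen in this order as follows.

Put $D_i=4K_i^{P+1}$. Let $f_i(n)=nK_i^{n/D_i-1/2}$ for $D_i\le n\le24RD_i$, and $f_i(n)=(i+1)^n$ otherwise. We consider $W(f_i)$ on an alphabet of $i+1$ letters. Take $K_i$ so large that
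\begin{itemize}
\item[-] $D_i$ exceeds the degrees of the previous polynomials, and the sum of all their coefficients is less than $K_i^{1/4}$;
\item[-] $i\,(K_i^{1/4}+4P^2)\le K_i^{1/2}$;
\item[-] $E_W(f_i)<\dfrac{\log(K_i-1)}{D_i(1+1/K_i)}$, which is possible by Lemma \ref{obstruction}.
\end{itemize}
By the third condition and (\ref{MM}), we can then choose $M_i$ such that the integer $n_i=M_iD_i(1+1/K_i)$ satisfies
$$i\,|\sL_{n_i}(f_i)|<(K_i-1)^{M_i}\le\tilde f(n_i).$$

The first two conditions and (\ref{small}) give $i\tilde f\le f_i$ on $[D_i,24RD_i]$. Suppose that $w$ is a word on $q$ letters with $p_w\le C\tilde f$. For all $i\ge\max\{C,q\}$ we get $w\in W(f_i)$, and so $p_w(n_i)<\tilde f(n_i)/i$. Hence $p_w/\tilde f$ is not bounded away from zero.

It remains to see that $\tilde f$ is $r$-locally a complexity function. Given $X$, carry out the construction of Lemma \ref{match} for each $K_i$, keeping only the elements of $\sP$ of sum at most $M_i$. Different values of $i$ use disjoint sets of gaps. Let $L$ be the union of the resulting padded languages. The computation in Lemma \ref{match} shows that $p_L=\tilde f$ on $X$ and at every $D_i$. Since $\tilde f(D_i)\le D_i^2$, we have $E(L)=E_0(\tilde f)=0$. Lemma \ref{toword} provides the required word.
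\end{proof}

\end{document}
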